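\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Consistency of Internal Wave Models from a Single Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bona, Lannes and Saut showed that the Euler equations for two fluid
layers between a flat bottom and a rigid lid are consistent with six
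families of asymptotic models, in horizontal dimension $d=1,2$. We
give a short, self-contained proof of this result. All six families
are deduced from one relation on the interface, which has the same
form in both layers. Its remainder is of the order of the square of
the steepness, uniformly from shallow layers to an infinitely deep
lower layer. The relation follows from Green's formula at low
frequencies and from a plain energy bound at high frequencies. No
shape derivative and no approximate potential is needed.

\medskip
Bona, Lannes et Saut ont montr\'e que les \'equations d'Euler pour
deux couches de fluide, entre un fond plat et un toit rigide, sont
consistantes avec six familles de mod\`eles asymptotiques. Nous en
donnons une preuve courte et autonome. Les six familles se d\'eduisent
d'une seule relation sur l'interface, dont le reste est de l'ordre du
carr\'e de la cambrure. Cette relation provient de la formule de Green
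aux basses fr\'equences et d'une estimation d'\'energie aux hautes
fr\'equences.
\end{abstract}

\section{Introduction}

\subsection{General Setting}

A wave on the interface between two homogeneous fluids may be long or
short, and large or small, relative to each of the two depths. Many
model equations have accordingly been proposed. Formal derivations
covering large classes of them are due to Matsuno \cite{M}, Choi and
Camassa \cite{CC}, and Craig, Guyenne and Kalisch \cite{CGK}. Bona,
Lannes and Saut \cite{BLS} proved, in six scaling regimes, that smooth
solutions of the Euler equations satisfy the corresponding models up
to a small residual. This consistency result, Theorems 1--6 of
\cite{BLS}, is the subject of the present paper.

The proof in \cite{BLS} rests on five separate expansions. The
Dirichlet--Neumann operator of the upper layer is expanded for small
amplitude, through its shape derivatives, and again for shallow water.
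Both steps draw on \cite{L1,AL}. In the lower layer, three approximate
potentials are constructed, and each is compared with the true
potential by an elliptic estimate. Duch\^ene, Israwi and Talhouk
\cite{DIT} later unified the case of two shallow layers. They work
with the layer-averaged velocities and quote the one-layer shallow
water expansions. Emerald \cite{E} proved one-layer expansions whose
remainders are small in both the amplitude and the shallowness.
Paulsen \cite{P} treated one shallow and one infinitely deep layer for
$d=1$, as part of a full justification of the Benjamin--Ono equation.
The memoir \cite{D} surveys the field.

We start instead from the nonlocal identity of Ablowitz, Fokas and
Musslimani \cite{AFM}, from which Ablowitz and Haut \cite{AH} formally
derived two-fluid models. Expanding it in powers of the elevation
generates the Craig--Sulem series \cite{CS}. The identity looks ill
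suited to estimates, because its kernel grows exponentially with the
frequency $k$; see \cite{WV} for the numerical consequences. Our
observation is that this growth does no harm. If $\sigma$ is the
steepness, the growth only sets in for $|k|>1/\sigma$. On that range
\emph{every} function bounded in $H^{s+2}$ has $H^s$ norm
$O(\sigma^2)$, so nothing needs to be expanded there. For
$|k|\le1/\sigma$, the remainder is the tail of an exponential series
and is also $O(\sigma^2)$.

The steepness is the same for both layers, and $\sigma^2$ is an
acceptable error in all six regimes. One expansion therefore replaces
the five. Elliptic theory is used only to show that the true solution
is bounded, and the models are obtained by expanding the function
$x\coth x$.

The idea of organizing the two-layer theory around the steepness is
Matsuno's \cite{M}. Lannes and Bonneton \cite{LB} pointed out that it
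does not reach the accuracy of the Green--Naghdi equations, which are
not among the models considered here. The use of the flux as a common
unknown for the two layers follows \cite{CC,DIT}. The energy bound is
of a standard type (cf.\ \cite{AL,BLS,L2}), and we prove it in full.
What we have not found elsewhere is the frequency splitting that turns
the identity of \cite{AFM} into a uniform remainder estimate.

The rest of the Introduction sets up the equations and summarizes the
results. The expansion is proved in Section \ref{sec:exp}, and the
models are deduced from it in Section \ref{sec:models}. Appendix
\ref{app} contains the energy bound.

\medskip
\centerline{\it Notation}
\smallskip

The horizontal variable is $X\in\R^d$, $d=1,2$, and $\nabla$, $\Delta$
act in $X$. We set $\nabla_\mu=(\nabla,\mu^{-1/2}\dz)$. The Fourier
transform is $\mathcal Ff(k)=\widehat f(k)=\int e^{-ik\cdot X}f\,dX$,
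and $\langle k\rangle=(1+|k|^2)^{1/2}$. A Fourier multiplier and its
symbol are denoted by the same letter, and $|D|$ has symbol $|k|$. The
orthogonal projection of $L^2(\R^d)^d$ onto gradients is $\Pi$. Its
symbol is $kk^T/|k|^2$, and $\nabla\cdot\Pi=\nabla\cdot{}$. The norm
of $H^s(\R^d)$ is $|\cdot|_s$. Recall that $H^s$ is an algebra
embedded in $W^{s-2,\infty}$ for integers $s\ge2$.

\subsection{The Equations}

We use the dimensionless variables of \cite{BLS}, with the origin of
$z$ moved to the interface at rest. The upper fluid has depth $d_1$
and density $\rho_1$, and the lower one has depth $d_2$ and density
$\rho_2$. For waves of amplitude $a$ and wavelength $\lambda$, put
\[
\gamma=\frac{\rho_1}{\rho_2},\quad \delta=\frac{d_1}{d_2},\quad
\eps=\frac a{d_1},\quad \mu=\frac{d_1^2}{\lambda^2},\quad
\eps_2=\eps\delta,\quad \mu_2=\frac\mu{\delta^2},\quad
\sigma=\frac a\lambda=\eps\sqrt\mu .
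\]
The ratio $\gamma\ge0$ is fixed, and it is positive whenever the model
under discussion contains $1/\gamma$. The interface is
$\Gamma=\{z=\eps\zeta(t,X)\}$, and the fluids occupy
\[
\Omega_1=\{\eps\zeta<z<1\},\qquad \Omega_2=\{-1/\delta<z<\eps\zeta\}.
\]
Throughout, $\mu^{max}$, $\delta^{max}$ and $H$ are positive constants
and
\begin{equation}\label{standing}
\begin{gathered}
0\le\eps\le1,\qquad 0<\mu\le\mu^{max},\qquad 0\le\delta\le\delta^{max},\\
h_1:=1-\eps\zeta\ge H,\qquad h_2:=1+\eps\delta\zeta\ge H .
\end{gathered}
\end{equation}
The value $\delta=0$, for which $\mu_2=\infty$, stands for an
infinitely deep lower layer.

Given $\psi_1$, the potentials $\Phi_j$ are the solutions with
$\nabla_\mu\Phi_j\in L^2(\Omega_j)$ of
\[
\mu\Delta\Phi_j+\dz^2\Phi_j=0\ \text{ in }\Omega_j,\qquad
\dz\Phi_j=0\ \text{ on the rigid walls},
\]
such that $\Phi_1|_\Gamma=\psi_1$ and the normal velocity
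\[
g:=\big(\mu^{-1}\dz\Phi_j-\eps\nabla\zeta\cdot\nabla\Phi_j\big)\big|_\Gamma
\]
is the same for $j=1,2$. This determines $\Phi_2$ up to a constant. In
weak form,
\begin{equation}\label{green}
\int_{\Omega_j}\nabla_\mu\Phi_j\cdot\nabla_\mu\Theta
=(-1)^j\int_{\R^d}g\,\Theta|_\Gamma\,dX
\qquad\text{for all }\Theta\in H^1(\Omega_j).
\end{equation}
Set
\[
\bu_j=\nabla(\Phi_j|_\Gamma),\qquad \bv=\bu_2-\gamma\bu_1 .
\]
In the notation of \cite{BLS}, $\bu_1=\nabla\psi_1$,
$g=\mu^{-1}G^\mu[\eps\zeta]\psi_1$ and
$\bu_2=\mathbf H^{\mu,\delta}[\eps\zeta]\psi_1$. The internal wave
equations for $(\zeta,\psi_1)$ are
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\dt\zeta=g,\\
&\dt\bv+(1-\gamma)\nabla\zeta
+\frac\eps2\nabla\big(|\bu_2|^2-\gamma|\bu_1|^2\big)+\eps\nabla\mathcal N=0,
\end{aligned}\right.
\end{equation}
where
\[
\mathcal N=\mu\,\frac{\gamma(g+\eps\nabla\zeta\cdot\bu_1)^2
-(g+\eps\nabla\zeta\cdot\bu_2)^2}{2(1+\sigma^2|\nabla\zeta|^2)} .
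\]
We shall also use the flux through the upper layer and its gradient
part,
\[
\bq=\int_{\eps\zeta}^1\nabla\Phi_1\,dz,\qquad \bw=\Pi\bq .
\]
Taking $j=1$ and $\Theta$ independent of $z$ in \eqref{green} gives
\begin{equation}\label{flux}
g=\nabla\cdot\bq=\nabla\cdot\bw .
\end{equation}

\subsection{Principal Results}

Constants may always depend on $\gamma$, $H$, $\mu^{max}$,
$\delta^{max}$, the Sobolev index, and the fixed numbers named in the
statement at hand. They never depend otherwise on $\eps$, $\mu$,
$\delta$.

\begin{definition}\label{def}
A function $f$ built from $(\zeta,\psi_1)$ is $O(\theta)$ if there is
an integer $m$ such that, for every $s\in\N$ and at each time,
\[
|f|_s\le \theta\,C\big(|\zeta|_{s+m},|\nabla\psi_1|_{s+m}\big),
\]
with $C$ nondecreasing. The equations \eqref{euler} are
\emph{consistent} with a system, with \emph{precision} $O(\theta)$, if
for all sufficiently smooth solutions of \eqref{euler} satisfying
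\eqref{standing}, the pair $(\zeta,\bv)$ satisfies that system up to a
residual $O(\theta)$.
\end{definition}

A Fourier multiplier is said to be $O(\theta)$ if its symbol is
bounded by $C\theta\langle k\rangle^m$ for some fixed $m$. The rule
$O(\theta)O(\theta')=O(\theta\theta')$ then holds both for products of
functions and for the action of multipliers.

We prove that \eqref{euler} is consistent with each of the systems
below. Here FD, B, SW, ILW and BO stand for full dispersion,
Boussinesq, shallow water, intermediate long wave and Benjamin--Ono.
The theorems are numbered as in \cite{BLS}.

\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
Theorem & System & Hypotheses besides \eqref{standing} & Precision\\
\hline
\ref{th1} & FD/FD \eqref{FDFD} & $\delta\gtrsim1$ & $O(\eps^2)$\\
\ref{th2} & B/FD \eqref{BFD} & $\eps\sim\mu$, $\mu_2\gtrsim1$ & $O(\eps^{3/2})$\\
\ref{th3} & B/B \eqref{BB} & $\eps\sim\mu$, $\delta\gtrsim1$ & $O(\eps^2)$\\
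\ref{th4} & SW/SW \eqref{SWSW} & $\delta\gtrsim1$ & $O(\mu)$\\
\ref{th5} & SW/FD \eqref{SWFD} & $\mu_2\gtrsim1$ & $O(\mu)$\\
\ref{th6} & ILW and BO \eqref{ILW} & $\eps^2\lesssim\mu$, $\mu_2\gtrsim1$ & $O(\mu)$\\
\hline
\end{tabular}
\end{center}

The precisions are those of \cite{BLS}, and each parameter range
contains the one considered there. One misprint in the B/B system is
corrected (Remark \ref{rem:misprint}). No upper bound on $\mu_2$ is
needed, so the BO system, which \cite{BLS} obtains formally, is
covered as well. Like the theorems of \cite{BLS}, ours concern
sufficiently smooth solutions. We do not try to minimize $m$, and
Proposition \ref{prop:exp} uses more derivatives than the operator
expansions of \cite{BLS}.

\section{Asymptotic Expansion of the Operators}\label{sec:exp}

The only elliptic estimate we need says that $\bw$ and $\bu_2$, hence
also $g$ and $\bv$, are $O(1)$. It is proved in Appendix \ref{app}.

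\begin{proposition}\label{prop:bound}
Let $n\in\N$, $\zeta\in W^{n+3,\infty}$ and $\bu_1\in H^{n+2}$. Under
\eqref{standing},
\[
|\bw|_{n+2}+|\bu_2|_n\le C\big(|\zeta|_{W^{n+3,\infty}}\big)\,|\bu_1|_{n+2}.
\]
Moreover $\nabla_\mu\Phi_j\in H^1(\Omega_j)$ for $j=1,2$.
\end{proposition}

\subsection{Expansion with Respect to the Steepness}

Write $r=\sqrt\mu\,|k|$ and define the multipliers
\[
K_1=r\coth r,\qquad K_2=r\coth(r/\delta),
\]
with $K_2=r$ if $\delta=0$. Since $\max(1,x)\le x\coth x\le1+x$ for
$x>0$,
\begin{equation}\label{Kbounds}
K_1\ge1,\qquad K_2\ge\delta,\qquad r\le K_j\le C\langle k\rangle .
\end{equation}

\begin{proposition}\label{prop:exp}
Define $R_1$ and $R_2$ by
\begin{align}
\bu_1&=\phantom{-}K_1\big(\bw+\eps\Pi(\zeta\bu_1)\big)
 +\eps\mu\nabla(\zeta g)+R_1,\label{R1}\\
\bu_2&=-K_2\big(\bw+\eps\Pi(\zeta\bu_2)\big)
 +\eps\mu\nabla(\zeta g)+R_2.\label{R2}
\end{align}
Under \eqref{standing}, one has $R_j=O(\sigma^2)$. More precisely, for
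all $s\in\N$,
\[
|R_j|_s\le\eps^2\mu\,C\big(|\zeta|_{s+8}\big)\,|\bu_1|_{s+5}.
\]
\end{proposition}

\begin{proof}
Fix $j\in\{1,2\}$. Proposition \ref{prop:bound} with $n=s+3$ gives
\[
N:=|\bu_j|_{s+3}+|\bw|_{s+4}\le C(|\zeta|_{s+8})\,|\bu_1|_{s+5}.
\]

\noindent{\bf Step 1.} \emph{The identity of \cite{AFM}.} For $k\ne0$, let
\[
E(z,k)=\cosh(rz)+(-1)^jK_j\,\frac{\sinh(rz)}r
=\sum_{n\ge0}e_n(k)\frac{z^n}{n!},
\]
so that
\begin{equation}\label{en}
e_0=1,\qquad e_1=(-1)^jK_j,\qquad e_{n+2}=r^2e_n .
\end{equation}
By the choice of $K_j$, the function $E$ vanishes on the rigid wall of
$\Omega_j$. If $j=2$ and $\delta=0$, it equals $e^{rz}$. For
$\chi\in C_c^\infty(\R^d\setminus\{0\})$, set
\[
\Theta=\int\chi\,\dz E\,e^{-ik\cdot X}dk,\qquad
\bY=\int\chi\,ik\,E\,e^{-ik\cdot X}dk .
\]
These functions are smooth and rapidly decreasing in $\Omega_j$. They
satisfy $\nabla\Theta=-\dz\bY$ and $\mu^{-1}\dz\Theta=\nabla\cdot\bY$,
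whence
\[
\nabla_\mu\Phi_j\cdot\nabla_\mu\Theta
=\nabla\cdot(\bY\,\dz\Phi_j)-\dz(\bY\cdot\nabla\Phi_j).
\]
Now $\bY=0$ on the wall, and
$\bu_j=(\nabla\Phi_j+\eps\nabla\zeta\,\dz\Phi_j)|_\Gamma$. By the
divergence theorem, the integral of the right-hand side over
$\Omega_j$ is $-(-1)^j\int\bu_j\cdot\bY|_\Gamma\,dX$. Comparison with
\eqref{green} yields
\[
\int_{\R^d}\big(\bu_j\cdot\bY|_\Gamma+g\,\Theta|_\Gamma\big)\,dX=0 .
\]
Insert the Taylor series of $E$ and $\dz E$, evaluated at
$z=\eps\zeta$. The resulting series for $\bY|_\Gamma$ and
$\Theta|_\Gamma$ converge in $L^2$, because $\zeta$ is bounded and
$e_n$ grows at most geometrically in $n$ on the support of $\chi$.
Since $\chi$ is arbitrary, Parseval's formula gives
\[
\sum_{n\ge0}\frac{\eps^n}{n!}
\Big(e_n\,ik\cdot\widehat{\zeta^n\bu_j}+e_{n+1}\,\widehat{\zeta^ng}\Big)=0
\qquad\text{for a.e. }k .
\]
Multiply by $-ik/|k|^2$. Use \eqref{flux} for $n=0$, and
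$e_{n+1}=\mu|k|^2e_{n-1}$ for $n\ge1$. As $\bu_j$ and $\bw$ are
gradients, the terms $n=0,1$ add up to $\widehat{R_j}$. Thus
\begin{equation}\label{tail}
\widehat{R_j}=-\sum_{n\ge2}\frac{\eps^n}{n!}
\Big(e_n\,\mathcal F\big[\Pi(\zeta^n\bu_j)\big]
-\mu\,e_{n-1}\,\mathcal F\big[\nabla(\zeta^ng)\big]\Big).
\end{equation}

\noindent{\bf Step 2.} \emph{The frequencies $\sigma|k|\le1$.} Here
$\eps r\le1$. By \eqref{Kbounds} and \eqref{en}, we have
$|e_{l+1}|\le r^lK_j$ for $l\ge0$. Hence both $\eps^l|e_{l+1}|$ and
$\eps^l|e_l|$ are at most $C\langle k\rangle$, with $C$ independent of
$l$. For $n=l+2$ it follows that
\[
\eps^n|e_n|=\sigma^2|k|^2\,\eps^l|e_l|\le C\sigma^2\langle k\rangle^3,
\qquad
\eps^n\mu|e_{n-1}|=\sigma^2\,\eps^l|e_{l+1}|\le C\sigma^2\langle k\rangle .
\]
Since $H^{s+3}$ is an algebra, \eqref{tail} implies
\[
\big|\mathbf 1_{\sigma|D|\le1}R_j\big|_s
\le C\sigma^2\sum_{n\ge2}\frac{|\zeta^n\bu_j|_{s+3}+|\zeta^ng|_{s+3}}{n!}
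\le C\sigma^2e^{C|\zeta|_{s+3}}N .
\]

\noindent{\bf Step 3.} \emph{The frequencies $\sigma|k|>1$.} Here
$1\le\sigma^2\langle k\rangle^2$. Bounding each term in the definition
of $R_j$ separately, by means of \eqref{Kbounds}, we obtain
\[
\big|\mathbf 1_{\sigma|D|>1}R_j\big|_s\le\sigma^2|R_j|_{s+2}
\le C\sigma^2\big(1+|\zeta|_{s+3}\big)N .\qedhere
\]
\end{proof}

\subsection{Consequences for Shallow Water and for Small Amplitudes}

Since $g$, $\bu_1$, $\bu_2$ are $O(1)$, one has
$\mathcal N=\frac\mu2(\gamma-1)g^2+O(\eps\mu)$. Solutions of
\eqref{euler} therefore satisfy
\begin{equation}\label{reduced}
\left\{
\begin{aligned}
&\dt\zeta=g=\nabla\cdot\bw,\\
&\dt\bv+(1-\gamma)\nabla\zeta
+\frac\eps2\nabla\big(|\bu_2|^2-\gamma|\bu_1|^2+(\gamma-1)\mu g^2\big)
=O(\eps^2\mu).
\end{aligned}\right.
\end{equation}
It remains to express $\bw$, $\bu_1$, $\bu_2$ in terms of $\zeta$ and
$\bv$, using \eqref{R1} and \eqref{R2}. Let
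\[
M=|D|\coth(\sqrt{\mu_2}|D|),
\]
with $M=|D|$ if $\mu_2=\infty$. From now on $\delta^{min}$,
$\mu_2^{min}$, $c^{min}$ and $c^{max}$ are arbitrary positive
constants. The inequalities $|x\coth x-1-x^2/3|\le Cx^4$ and
$M\le\mu_2^{-1/2}+|k|$ show that
\begin{align}
K_1&=1-\frac\mu3\Delta+O(\mu^2),\label{K1}\\
K_2&=\delta-\frac\mu{3\delta}\Delta+O(\mu^2)
 &&\text{if }\delta\ge\delta^{min},\label{K2s}\\
K_2&=\sqrt\mu\,M,\quad M=O(1)
 &&\text{if }\mu_2\ge\mu_2^{min}.\label{K2d}
\end{align}

\begin{corollary}[Shallow upper layer]\label{cor:sw}
One has $\bw=\Pi(h_1\bu_1)+O(\mu)$, and solutions of \eqref{euler}
satisfy
\[
\dt\zeta-\nabla\cdot(h_1\bu_1)=O(\mu),\qquad
\dt\bv+(1-\gamma)\nabla\zeta
+\frac\eps2\nabla\big(|\bu_2|^2-\gamma|\bu_1|^2\big)=O(\mu).
\]
\end{corollary}

\begin{proof}
Put $K_1=1+O(\mu)$ in \eqref{R1}, and use \eqref{reduced}.
\end{proof}

\begin{corollary}[Small amplitude]\label{cor:sa}
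Let $K=\gamma K_1+K_2$, and suppose that $\gamma+\delta$ is bounded
away from zero. Then
\begin{gather}
\bw=-K^{-1}\bv-\eps K^{-1}\Pi\big(\gamma K_1(\zeta\bu_1)
 +K_2(\zeta\bu_2)\big)+O(\eps\mu),\label{w}\\
\bu_1=-K_1K^{-1}\bv+O(\eps),\qquad \bu_2=K_2K^{-1}\bv+O(\eps).\label{u}
\end{gather}
\end{corollary}

\begin{proof}
By \eqref{Kbounds}, $K\ge\gamma+\delta$, so $K^{-1}=O(1)$. Subtract
$\gamma$ times \eqref{R1} from \eqref{R2} and apply $K^{-1}$ to get
\eqref{w}. In particular $\bw=-K^{-1}\bv+O(\eps)$. Inserting this in
\eqref{R1} and \eqref{R2} gives \eqref{u}.
\end{proof}

The next statement covers three of the six families. Its free
parameters come from the BBM trick \cite{BBM} and a change of velocity
variable, as in \cite{BCS,BLS}.

\begin{corollary}[Weakly nonlinear long waves]\label{cor:lw}
Suppose that $\eps+\mu\le C\theta$, $\theta\le C$ and
$K_2=\delta_0+O(\theta)$, where $\delta_0\in\{0,\delta\}$ and
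$\gamma+\delta_0$ is bounded away from zero. Fix real numbers
$\mathsf b,\mathsf c,\mathsf d$ with $\beta:=\mathsf c+\mathsf d\ge0$,
and set
\[
\bv_\beta=(1-\mu\beta\Delta)^{-1}\bv,\qquad
\kappa=\frac{\delta_0^2-\gamma}{(\gamma+\delta_0)^2}.
\]
Then \eqref{euler} is consistent, with precision
$O((\eps+\mu)\theta)$, with
\begin{equation}\label{LW}
\left\{
\begin{aligned}
&(1-\mu\mathsf b\Delta)\dt\zeta
+\Big(K^{-1}-\mu\frac{\mathsf b+\beta}{\gamma+\delta_0}\Delta\Big)
 \nabla\cdot\bv_\beta+\eps\kappa\nabla\cdot(\zeta\bv_\beta)=0,\\
&(1-\mu\mathsf d\Delta)\dt\bv_\beta
+(1-\gamma)(1+\mu\mathsf c\Delta)\nabla\zeta
+\frac{\eps\kappa}2\nabla|\bv_\beta|^2=0 .
\end{aligned}\right.
\end{equation}
\end{corollary}

\begin{proof}
We have $K_1=1+O(\theta)$ and
$K^{-1}=(\gamma+\delta_0)^{-1}+O(\theta)$. By \eqref{u},
\[
\bu_1=-\frac{\bv}{\gamma+\delta_0}+O(\theta),\qquad
\bu_2=\frac{\delta_0\bv}{\gamma+\delta_0}+O(\theta).
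\]
Hence \eqref{reduced} and \eqref{w} give
\[
\dt\zeta+K^{-1}\nabla\cdot\bv+\eps\kappa\nabla\cdot(\zeta\bv)=O(\eps\theta),
\qquad
\dt\bv+(1-\gamma)\nabla\zeta+\frac{\eps\kappa}2\nabla|\bv|^2=O(\eps\theta).
\]
Apply $1-\mu\mathsf b\Delta$ to the first equation, apply
$(1-\mu\mathsf d\Delta)(1-\mu\beta\Delta)^{-1}$ to the second, and
substitute $\bv=(1-\mu\beta\Delta)\bv_\beta$. The time derivatives
become exactly those of \eqref{LW}. The quadratic terms change by
$O(\eps\mu)$. For the remaining terms, use
\begin{align*}
K^{-1}(1-\mu\mathsf b\Delta)(1-\mu\beta\Delta)
&=K^{-1}-\mu\frac{\mathsf b+\beta}{\gamma+\delta_0}\Delta+O(\mu\theta),\\
(1-\mu\mathsf d\Delta)(1-\mu\beta\Delta)^{-1}
&=1+\mu\mathsf c\Delta+O(\mu^2).\qedhere
\end{align*}
\end{proof}

\section{The Asymptotic Models}\label{sec:models}

Each theorem below is uniform over all parameters that satisfy
\eqref{standing} and the stated hypotheses.

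\subsection{The Small Amplitude/Small Amplitude Regime:
$\eps\ll1$, $\eps_2\ll1$}

\subsubsection{The Full Dispersion/Full Dispersion Regime}

Let $T_\mu=\tanh(\sqrt\mu|D|)$, $T_{\mu_2}=\tanh(\sqrt{\mu_2}|D|)$, and
\begin{gather*}
S=\frac{T_\mu}{T_{\mu_2}},\qquad
A=\frac{T_{\mu_2}}{\gamma T_{\mu_2}+T_\mu},\\
B(\zeta,\bu)=\sqrt{\mu_2}\,\frac{|D|}{T_{\mu_2}}\Pi\big(\zeta(1+S)\bu\big)
+\sqrt{\mu_2}\,(1+S)\nabla\Big(\zeta\frac{T_\mu}{|D|}\nabla\cdot\bu\Big).
\end{gather*}
The FD/FD system is
\begin{equation}\label{FDFD}
\left\{
\begin{aligned}
&\dt\zeta+\frac{T_\mu}{\sqrt\mu|D|}\nabla\cdot
 A\big(\bv+\eps_2B(\zeta,A\bv)\big)-\eps\nabla\cdot(\zeta A\bv)
 +\eps|D|T_\mu\Big(\zeta\frac{T_\mu}{|D|}\nabla\cdot A\bv\Big)=0,\\
&\dt\bv+(1-\gamma)\nabla\zeta+\frac\eps2\nabla\Big(|SA\bv|^2-\gamma|A\bv|^2
 +(\gamma-1)\Big(\frac{T_\mu}{|D|}\nabla\cdot A\bv\Big)^2\Big)=0 .
\end{aligned}\right.
\end{equation}

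\begin{theorem}\label{th1}
If $\delta\ge\delta^{min}$, then \eqref{euler} is consistent with
\eqref{FDFD} with precision $O(\eps^2)$.
\end{theorem}

\begin{proof}
The multipliers $S=K_2K_1^{-1}$, $A=(\gamma+S)^{-1}=K_1K^{-1}$ and
$T_\mu/(\sqrt\mu|D|)=K_1^{-1}$ are all $O(1)$. Corollary \ref{cor:sa}
gives
\begin{equation}\label{lead}
\bu_1=-A\bv+O(\eps),\qquad \bu_2=SA\bv+O(\eps),\qquad
\sqrt\mu\,g=-\frac{T_\mu}{|D|}\nabla\cdot A\bv+O(\eps).
\end{equation}
Together with \eqref{reduced}, this yields the second equation. Next,
add $S$ times \eqref{R1} to \eqref{R2}, which eliminates $\bw$:
\[
\bv+(\gamma+S)\bu_1=\eps K_2\Pi\big(\zeta(\bu_1-\bu_2)\big)
+\eps\mu(1+S)\nabla(\zeta g)+O(\eps^2).
\]
By \eqref{lead} and $\eps\sqrt\mu=\eps_2\sqrt{\mu_2}$, the right-hand
side is $-\eps_2B(\zeta,A\bv)+O(\eps^2)$. Therefore
\begin{equation}\label{u1FD}
\bu_1=-A\big(\bv+\eps_2B(\zeta,A\bv)\big)+O(\eps^2).
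\end{equation}
Finally, applying $K_1^{-1}\nabla\cdot{}$ to \eqref{R1} gives
\[
\dt\zeta=g=K_1^{-1}\nabla\cdot\bu_1-\eps\nabla\cdot(\zeta\bu_1)
+\eps|D|T_\mu(\zeta\sqrt\mu\,g)+O(\eps^2).
\]
Use \eqref{u1FD} in the first term and \eqref{lead} in the other two.
\end{proof}

\subsubsection{The Boussinesq/Full Dispersion Regime}

Fix $\alpha_1\ge0$, $\alpha_2\le1$ and $\beta\ge0$. Here and in
\S\ref{sec:BB},
\[
\mathsf c=\beta\alpha_2,\qquad \mathsf d=\beta(1-\alpha_2),\qquad
\bv_\beta=(1-\mu\beta\Delta)^{-1}\bv .
\]
Noting that $M^2=-\coth^2(\sqrt{\mu_2}|D|)\Delta$, we write the B/FD
systems as
\begin{equation}\label{BFD}
\left\{
\begin{aligned}
&(1-\mu\mathsf b\Delta)\dt\zeta+\frac1\gamma\nabla\cdot(h_1\bv_\beta)
-\frac{\sqrt\mu}{\gamma^2}M\nabla\cdot\bv_\beta
+\frac\mu\gamma\Big(\mathsf a\Delta+\frac{M^2}{\gamma^2}\Big)
 \nabla\cdot\bv_\beta=0,\\
&(1-\mu\mathsf d\Delta)\dt\bv_\beta
+(1-\gamma)(1+\mu\mathsf c\Delta)\nabla\zeta
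-\frac\eps{2\gamma}\nabla|\bv_\beta|^2=0 .
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th2}
Let $\mathsf a=\frac13(1-\alpha_1-3\beta)$ and
$\mathsf b=\frac13\alpha_1$. If $c^{min}\le\eps/\mu\le c^{max}$ and
$\mu_2\ge\mu_2^{min}$, then \eqref{euler} is consistent with
\eqref{BFD} with precision $O(\eps^{3/2})$.
\end{theorem}

\begin{proof}
By \eqref{K2d}, Corollary \ref{cor:lw} applies with $\delta_0=0$,
$\theta=\sqrt\mu$ and $\kappa=-1/\gamma$. By \eqref{K1} and
\eqref{K2d}, $K=\gamma+\sqrt\mu M-\frac{\gamma\mu}3\Delta+O(\mu^2)$.
Since $K\ge\gamma$, it follows that
\begin{equation}\label{Kinv}
K^{-1}=\frac1\gamma-\frac{\sqrt\mu}{\gamma^2}M
+\frac\mu\gamma\Big(\frac\Delta3+\frac{M^2}{\gamma^2}\Big)+O(\mu^{3/2})
\qquad\text{if }\mu_2\ge\mu_2^{min}.
\end{equation}
Insert this in \eqref{LW}, and note that
$\mathsf a=\frac13-\mathsf b-\beta$.
\end{proof}

\subsubsection{The Boussinesq/Boussinesq Regime}\label{sec:BB}

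The B/B systems are
\begin{equation}\label{BB}
\left\{
\begin{aligned}
&(1-\mu\mathsf b\Delta)\dt\zeta+\frac1{\gamma+\delta}\nabla\cdot\bv_\beta
+\eps\frac{\delta^2-\gamma}{(\gamma+\delta)^2}\nabla\cdot(\zeta\bv_\beta)
+\mu\mathsf a\Delta\nabla\cdot\bv_\beta=0,\\
&(1-\mu\mathsf d\Delta)\dt\bv_\beta
+(1-\gamma)(1+\mu\mathsf c\Delta)\nabla\zeta
+\frac\eps2\frac{\delta^2-\gamma}{(\gamma+\delta)^2}\nabla|\bv_\beta|^2=0 .
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th3}
Let
\[
\mathsf a=\frac{(1-\alpha_1)(1+\gamma\delta)-3\delta\beta(\gamma+\delta)}
{3\delta(\gamma+\delta)^2},\qquad
\mathsf b=\alpha_1\frac{1+\gamma\delta}{3\delta(\gamma+\delta)}.
\]
If $c^{min}\le\eps/\mu\le c^{max}$ and $\delta\ge\delta^{min}$, then
\eqref{euler} is consistent with \eqref{BB} with precision
$O(\eps^2)$.
\end{theorem}

\begin{remark}\label{rem:misprint}
The December 2007 version of \cite{BLS} prints
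$\mu\mathsf c\Delta\nabla\zeta$ in place of
$(1-\gamma)\mu\mathsf c\Delta\nabla\zeta$ in this system. The factor
$1-\gamma$ is what the proof given there produces, and it does appear
in the B/FD system. It cannot be omitted, since the difference
$\gamma\mu\mathsf c\Delta\nabla\zeta$ is of order $\eps$ when
$\gamma\mathsf c\neq0$.
\end{remark}

\begin{remark}
As noted after Corollary 3 of \cite{BLS}, the elliptic estimate used
there loses a factor $\mu_2^{-1/2}$, which leaves an error
$O(\eps^{3/2})$ in the expansion of $\bu_2$ in this regime.
Proposition \ref{prop:exp} has no such loss.
\end{remark}

\begin{proof}
By \eqref{K2s}, Corollary \ref{cor:lw} applies with $\delta_0=\delta$
and $\theta=\mu$. By \eqref{K1} and \eqref{K2s},
\[
K^{-1}=\frac1{\gamma+\delta}
+\mu\frac{1+\gamma\delta}{3\delta(\gamma+\delta)^2}\Delta+O(\mu^2).
\]
Insert this in \eqref{LW}, and note that
$\mathsf a=\frac{1+\gamma\delta}{3\delta(\gamma+\delta)^2}
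-\frac{\mathsf b+\beta}{\gamma+\delta}$.
\end{proof}

\subsection{The Shallow Water/Shallow Water Regime: $\mu\sim\mu_2\ll1$}

Let $f\in W^{s,\infty}$ satisfy $1+f\ge H$. For $W\in L^2(\R^d)^d$,
denote by $\mathfrak Q[f]W$ the gradient field $V\in L^2(\R^d)^d$ such
that
\[
\Pi\big((1+f)V\big)=\Pi W .
\]
Lemma \ref{lem} of the Appendix, with $\cE=\Pi L^2(\R^d)^d$ and
$P=1+f$, shows that $V$ exists, is unique, and satisfies
$|V|_s\le C(|f|_{W^{s,\infty}})|W|_s$. If $|f|_{L^\infty}<1$, then $V$
is the sum of the series $\sum_{n\ge0}(-\Pi f\Pi)^n\Pi W$, which is
the definition used in \cite{BLS}. With
\[
\mathbf U=\frac1{\gamma+\delta}\,
\mathfrak Q\Big[\frac{\gamma-1}{\gamma+\delta}\eps\delta\zeta\Big](h_2\bv),
\]
the SW/SW system is
\begin{equation}\label{SWSW}
\left\{
\begin{aligned}
&\dt\zeta+\nabla\cdot(h_1\mathbf U)=0,\\
&\dt\bv+(1-\gamma)\nabla\zeta
+\frac\eps2\nabla\big(|\bv-\gamma\mathbf U|^2-\gamma|\mathbf U|^2\big)=0 .
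\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th4}
If $\delta\ge\delta^{min}$, then \eqref{euler} is consistent with
\eqref{SWSW} with precision $O(\mu)$.
\end{theorem}

\begin{proof}
Putting $K_2=\delta+O(\mu)$ in \eqref{R2} gives
$\Pi(h_2\bu_2)=-\delta\bw+O(\mu)$. Since $\bw=\Pi(h_1\bu_1)+O(\mu)$
and $\bu_2=\bv+\gamma\bu_1$, this reads
\[
\Pi\big((\delta h_1+\gamma h_2)\bu_1\big)=-\Pi(h_2\bv)+O(\mu).
\]
Moreover,
\[
\frac{\delta h_1+\gamma h_2}{\gamma+\delta}
=1+\frac{\gamma-1}{\gamma+\delta}\eps\delta\zeta\ge H .
\]
Hence $\mathbf U$ is well defined, $\bu_1=-\mathbf U+O(\mu)$ and
$\bu_2=\bv-\gamma\mathbf U+O(\mu)$. Substitute these in Corollary
\ref{cor:sw}.
\end{proof}

\subsection{The Shallow Water/Small Amplitude Regime:
$\mu\ll1$, $\eps_2\ll1$}

\subsubsection{The Shallow Water/Full Dispersion Regime}

The SW/FD system is
\begin{equation}\label{SWFD}
\left\{
\begin{aligned}
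&\dt\zeta+\frac1\gamma\nabla\cdot(h_1\bv)
-\frac{\sqrt\mu}{\gamma^2}\nabla\cdot\big(h_1M\Pi(h_1\bv)\big)=0,\\
&\dt\bv+(1-\gamma)\nabla\zeta-\frac\eps{2\gamma}\nabla
\Big(|\bv|^2-2\frac{\sqrt\mu}\gamma\,\bv\cdot M\Pi(h_1\bv)\Big)=0 .
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{th5}
If $\mu_2\ge\mu_2^{min}$, then \eqref{euler} is consistent with
\eqref{SWFD} with precision $O(\mu)$.
\end{theorem}

\begin{proof}
By \eqref{R2} and \eqref{K2d}, $\bu_2=O(\sqrt\mu)$. Hence
$\bu_1=-\bv/\gamma+O(\sqrt\mu)$, and Corollary \ref{cor:sw} gives
$\bw=-\Pi(h_1\bv)/\gamma+O(\sqrt\mu)$. A second use of \eqref{R2} now
yields $\bu_2=\frac{\sqrt\mu}\gamma M\Pi(h_1\bv)+O(\mu)$. Thus
\[
\bu_1=\frac{\bu_2-\bv}\gamma
=-\frac\bv\gamma+\frac{\sqrt\mu}{\gamma^2}M\Pi(h_1\bv)+O(\mu),
\qquad |\bu_2|^2=O(\mu).
\]
Substitute these in Corollary \ref{cor:sw}.
\end{proof}

\subsubsection{The Intermediate Long Wave and Benjamin--Ono Regimes}

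For a fixed $\alpha\in\R$, the ILW system is
\begin{equation}\label{ILW}
\left\{
\begin{aligned}
&\Big(1+\sqrt\mu\frac\alpha\gamma M\Big)\dt\zeta
+\frac1\gamma\nabla\cdot(h_1\bv)
-(1-\alpha)\frac{\sqrt\mu}{\gamma^2}M\nabla\cdot\bv=0,\\
&\dt\bv+(1-\gamma)\nabla\zeta-\frac\eps{2\gamma}\nabla|\bv|^2=0 .
\end{aligned}\right.
\end{equation}
For $\mu_2=\infty$, that is $M=|D|$, it is the BO system.

\begin{theorem}\label{th6}
If $\mu\ge c^{min}\eps^2$ and $\mu_2^{min}\le\mu_2\le\infty$, then
\eqref{euler} is consistent with \eqref{ILW} with precision $O(\mu)$.
\end{theorem}

\begin{proof}
Use Corollary \ref{cor:lw} with $\delta_0=0$, $\theta=\sqrt\mu$ and
$\mathsf b=\mathsf c=\mathsf d=0$. Its precision is then $O(\mu)$. By
\eqref{Kinv}, $K^{-1}=\gamma^{-1}-\gamma^{-2}\sqrt\mu M+O(\mu)$, which
settles the case $\alpha=0$. For general $\alpha$, apply
$1+\sqrt\mu\frac\alpha\gamma M$ to the first equation and discard the
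terms that are $O(\mu+\eps\sqrt\mu)=O(\mu)$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:bound}}\label{app}

Let $\mathcal S$ be either $\R^d$ or the product of $\R^d$ with an
interval, and put
$\|F\|_n=\sum_{|\nu|\le n}\|\partial_X^\nu F\|_{L^2(\mathcal S)}$. The
following lemma is Nirenberg's classical difference quotient argument.

\begin{lemma}\label{lem}
Let $\cE$ be a closed subspace of $L^2(\mathcal S)^l$ that is
invariant under horizontal translations. Let $P\ge c>0$ be a field of
symmetric matrices whose horizontal derivatives of orders $0,\dots,n$
are bounded by $L$. For each $F\in L^2(\mathcal S)^l$ there is a
unique $V\in\cE$ with $PV-F\perp\cE$, and
$\|V\|_n\le C(1/c,L)\|F\|_n$.
\end{lemma}

\begin{proof}
For $n=0$ this is the Lax--Milgram theorem. Let $n\ge1$, let $\tau_y$
be the translation by $y\in\R^d$, and let $D_y=(\tau_y-1)/|y|$. Then
$D_yV\in\cE$ and
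\[
PD_yV-\big(D_yF-(D_yP)\tau_yV\big)\perp\cE .
\]
By induction, $\|D_yV\|_{n-1}\le C(\|F\|_n+\|V\|_{n-1})\le C\|F\|_n$.
Let $y\to0$ along each coordinate axis.
\end{proof}

\noindent{\bf Step 1.} \emph{Flattening.} Let
$\mathcal S_1=\R^d\times(0,1)$ and
$\mathcal S_2=\R^d\times(-1/\delta,0)$. The functions $p_1=1-z$ and
$p_2=1+\delta z$ take values in $[0,1]$ on these sets. The map
$\Sigma_j(X,z)=(X,z+\eps p_j\zeta)$ sends $\mathcal S_j$ onto
$\Omega_j$ and has Jacobian $h_j$. With $\phi_j=\Phi_j\circ\Sigma_j$,
\[
(\nabla_\mu\Phi_j)\circ\Sigma_j=J_j\nabla_\mu\phi_j,\qquad
J_j=\begin{pmatrix}I&-\sigma p_j\nabla\zeta/h_j\\0&1/h_j\end{pmatrix},\qquad
J_j^{-1}=\begin{pmatrix}I&\sigma p_j\nabla\zeta\\0&h_j\end{pmatrix}.
\]
By \eqref{standing}, the matrix $P_j=h_jJ_j^TJ_j$ satisfies the
hypotheses of Lemma \ref{lem} up to order $n+2$, with $1/c$ and $L$ at
most $C(|\zeta|_{W^{n+3,\infty}})$. Formula \eqref{green} becomes
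\begin{equation}\label{flat}
\int_{\mathcal S_j}P_j\nabla_\mu\phi_j\cdot\nabla_\mu\varphi
=(-1)^j\int_{\R^d}g\,\varphi|_{z=0}\,dX,
\qquad\varphi\in H^1(\mathcal S_j).
\end{equation}

\noindent{\bf Step 2.} \emph{The upper layer.} The space
$\cE=\{\nabla_\mu\varphi:\varphi\in H^1(\mathcal S_1),\ \varphi|_{z=0}=0\}$
is closed and contains $V=\nabla_\mu(\phi_1-\psi_1)$, by Poincar\'e's
inequality. By \eqref{flat}, $PV-F\perp\cE$ with $P=P_1$ and
$F=-P_1(\bu_1,0)$. Lemma \ref{lem} gives
$\|\nabla_\mu\phi_1\|_{n+2}\le C|\bu_1|_{n+2}$. Since
\[
\bq=\int_0^1\big(h_1\nabla\phi_1-\eps p_1\nabla\zeta\,\dz\phi_1\big)\,dz,
\]
we conclude that $|\bw|_{n+2}\le|\bq|_{n+2}\le C|\bu_1|_{n+2}$.

\medskip
\noindent{\bf Step 3.} \emph{The lower layer.} Let $\cE$ be the
closure in $L^2$ of $\nabla_\mu H^1(\mathcal S_2)$. It contains
$\nabla_\mu\phi_2$. Indeed, for $\eta>0$ the field
$\mathbf 1_{|D|>\eta}\nabla_\mu\phi_2$ equals $\nabla_\mu\varphi$ with
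$\varphi=\mathbf 1_{|D|>\eta}\Delta^{-1}\nabla\cdot(\nabla\phi_2)\in H^1$,
and it tends to $\nabla_\mu\phi_2$ as $\eta\to0$. Put
\[
\rho(z)=\max(0,1+\delta^{max}z),\qquad F=(-\rho'\bw,\ \sqrt\mu\,\rho g).
\]
The function $\rho$ equals $1$ at $z=0$ and vanishes at the bottom of
$\mathcal S_2$. By \eqref{flux}, for $\varphi\in H^1(\mathcal S_2)$,
\[
\int_{\mathcal S_2}F\cdot\nabla_\mu\varphi
=\int_{\mathcal S_2}g\,\dz(\rho\varphi)
=\int_{\R^d}g\,\varphi|_{z=0}\,dX .
\]
Thus $P_2\nabla_\mu\phi_2-F\perp\cE$ by \eqref{flat}, and Lemma
\ref{lem} gives $\|\nabla_\mu\phi_2\|_{n+1}\le C|\bw|_{n+2}$.

\medskip
\noindent{\bf Step 4.} \emph{Conclusion.} One has
\[
\bu_2=\int_{-1/\delta^{max}}^0\dz(\rho\nabla\phi_2)\,dz
=\int_{-1/\delta^{max}}^0\big(\rho'\nabla\phi_2+\rho\nabla\dz\phi_2\big)\,dz .
\]
Hence $|\bu_2|_n\le C\|\nabla_\mu\phi_2\|_{n+1}\le C|\bu_1|_{n+2}$.
Finally, Steps 2 and 3 show that the first and second derivatives of
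$\phi_j$, other than $\dz^2\phi_j$, are in $L^2$. The equation
$\nabla_\mu\cdot P_j\nabla_\mu\phi_j=0$ expresses $\dz^2\phi_j$ in
terms of these, so $\nabla_\mu\Phi_j\in H^1(\Omega_j)$.\qed

\end{document}
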